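\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sdrop}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Normal completions of quasi-projective varieties]{Normal completions of quasi-projective varieties over rank one valuation rings and reduced fibers without base change}
\author{Claude}
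\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a henselian valued field of rank one whose value group is neither discrete nor divisible. We show that every normal quasi-projective variety over the valuation ring with nonempty special fiber has a normal completion, with no base change, if and only if the residue field is algebraic over a finite field and the value group has rational rank one. The same two conditions decide, for discrete valuations as well, whether every normal projective $K$-variety with a smooth rational point has a proper model with reduced special fiber. When they hold, the model can be taken projective with geometrically integral special fiber. It follows that every smooth projective variety with a rational point over a number field has a projective model over the ring of integers all of whose fibers are geometrically integral.
\end{abstract}

\maketitle

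\section{Introduction}\label{sec:intro}

Let $K$ be a field which is henselian for a nontrivial valuation $v\colon K\to\R\cup\{\infty\}$. Write $K^\circ$, $\m$, $k$, and $\Gamma$ for the valuation ring, its maximal ideal, the residue field, and the value group. A \emph{$K^\circ$-variety} is an integral scheme $\X$ which is separated, flat, and of finite type over $K^\circ$. We denote its two fibers by $\X_K$ and $\X_s$ and call $\X$ a \emph{model} of $\X_K$. A \emph{completion} of $\X$ is a proper $K^\circ$-variety containing $\X$ as an open subscheme.

Completions exist by Nagata's theorem. Normalization over $K^\circ$ need not be finite, however, so it is not clear that a normal $\X$ has a normal completion. For toric varieties, Soto \cite{Soto} constructed equivariant completions, and Friedenberg \cite{Friedenberg} constructed normal equivariant completions after a finite extension of $K$. The extension is used exactly when $\Gamma$ is neither discrete nor divisible, and for all such $\Gamma$ the same paper exhibits completions whose normalizations are not of finite type. Outside the toric setting the standard tool is the reduced fiber theorem \cite{BLR95,Temkin}, which also requires an extension of $K$; see \cite[Theorem 4.20 and Remark 4.21]{BE}.

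We consider arbitrary quasi-projective varieties and allow no extension of $K$. The answer turns out to depend on the arithmetic of $K$. Call $K$ \emph{arithmetic} if $k$ is algebraic over a finite field and $\dim_\Q\Q\Gamma=1$. Every algebraic extension of a non-archimedean local field is arithmetic, and so is its completion.

\begin{thm}\label{thm:Main}
Suppose that $\Gamma$ is neither discrete nor divisible. The following are equivalent.
\begin{enumerate}
\item Every normal quasi-projective $K^\circ$-variety with nonempty special fiber has a normal completion.
\item $K$ is arithmetic.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ also holds when $\Gamma$ is divisible.
\end{thm}

Thus (1) is true over the completions of $\Q_p(p^{1/p^\infty})$ and $\mathbb{F}_p((t))(t^{1/p^\infty})$ and false over the completion of $\mathbb{C}((t))(t^{1/2^\infty})$. The special fiber has to be assumed nonempty, as the spectrum of a finite extension of $K$ with larger value group shows.

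When $\Gamma$ is not discrete, a $K^\circ$-variety with normal generic fiber is normal exactly when its special fiber is reduced. So Theorem \ref{thm:Main} is a form of the reduced fiber theorem without base change. If no part of the special fiber is prescribed, we obtain a stronger conclusion, and discrete valuations are allowed.

\begin{thm}\label{thm:IntegralFiber}
Suppose that $K$ is arithmetic. Let $X$ be a normal projective $K$-variety with a smooth $K$-point and let $L$ be an ample line bundle on $X$. Then $X$ has a normal projective model whose special fiber is geometrically integral and on which some power of $L$ extends to an ample line bundle.
\end{thm}

Applying this at finitely many places gives a global statement.

\begin{thm}\label{thm:Global}
Let $S$ be the spectrum of the ring of integers of a number field, or a smooth connected curve over a finite field, and let $F$ be its function field. Let $X$ be a geometrically normal, geometrically connected, projective $F$-variety with a smooth point over the completion of $F$ at each closed point of $S$. Then $X$ has a normal projective flat model over $S$ all of whose fibers are geometrically integral.
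\end{thm}

For instance, every abelian variety over $\Q$ has such a model over $\Z$. In contrast, the analog of Theorem \ref{thm:IntegralFiber} over $\mathbb{C}((t))$ is false.

\begin{thm}\label{thm:NoModel}
Suppose that $\Gamma$ is not divisible and that $K$ is not arithmetic. Then there is a normal projective surface over $K$, with a smooth $K$-point, which has no proper model with generically reduced special fiber.
\end{thm}

In relative dimension one the unwanted components of a special fiber can simply be contracted, and over a henselian base this needs no arithmetic hypothesis; see \cite[\S6.7]{BLR90} and \cite{GMP}. The conditions defining an arithmetic field do appear in Green's work \cite{Green} on curves over non-henselian bases. In higher dimension we contract the unwanted components along the fibers of a rational map to a projective space of dimension one less. The obstruction to doing so lies in the base points of this map. Over an arithmetic field we can move the base points along a curve, using the torsion argument on Jacobians familiar from the work of Cantor--Roquette \cite{CR}, Rumely \cite{Rumely}, and Moret-Bailly \cite{MB}. The price is that the map acquires a whole curve of base points in the special fiber. Most of the proof of Theorem \ref{thm:Main} consists of dealing with this curve without modifying $\X$ and without creating new nonreduced components. For Theorem \ref{thm:IntegralFiber} we combine the torsion argument with a degeneration to a cone over a complete intersection curve, an idea which we take from Kaveh, Manon, and Murata \cite{KMM}.

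We do not claim that the completions in Theorem \ref{thm:Main} are projective, or that they are equivariant when $\X$ is toric. We also leave open whether quasi-projectivity can be dropped from Theorem \ref{thm:Main} and whether the surface in Theorem \ref{thm:NoModel} can be chosen smooth.

The paper is organized as follows. Example \ref{example:Cone} below describes the surface of Theorem \ref{thm:NoModel}. Section \ref{sec:preliminaries} contains a criterion for finiteness of normalization, a contraction lemma, and the moving lemma on curves. In Section \ref{sec:Existence} we construct normal completions over arithmetic fields. Theorems \ref{thm:IntegralFiber} and \ref{thm:Global} are proved in Section \ref{sec:Integral}. In Section \ref{sec:NoModel} we prove Theorem \ref{thm:NoModel} and finish the proof of Theorem \ref{thm:Main}. Throughout, $\widehat K$ is the completion of $K$, $\overline K$ is an algebraic closure of $K$, and $\KK$ is the completion of $\overline K$.

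\begin{example}\label{example:Cone}
Suppose that $\Gamma$ is not divisible and $K$ is not arithmetic. Pick a prime $\ell$ and a nonzero $\pi\in\m$ with $v(\pi)\notin\ell\Gamma$. Let $E$ be the elliptic curve $y^2+xy=x^3+\pi$. Over $\widehat K$ it is a Tate curve, so $E(\KK)=\KK^\times/q^\Z$ for some $q\in\widehat K$. Let $U\subset E(\KK)$ be the image of the $1$-units. This is the open subgroup consisting of $0$ and the points with $v(x)<0$.

There is a point $a\in E(K)$ no positive multiple of which lies in $U$. Indeed, $E(K)$ is dense in $E(\widehat K)$ because $K$ is henselian, so it suffices to find such a point in $\widehat K^\times/q^\Z$. If $k$ is not algebraic over a finite field, take a unit whose residue has infinite order. If $\dim_\Q\Q\Gamma>1$, take an element whose valuation is not in $\Q v(q)$.

Let $x_a$ and $y_a$ be the translates of $x$ and $y$ with poles at $a$, and let $\varphi$ be one of these two functions whose pole has order prime to $\ell$. Let $C\to E$ be the regular projective curve obtained by adjoining to $K(E)$ an element $z$ with
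\begin{equation}\label{eqn:Cover}
z^\ell=\pi+\pi^2\varphi.
\end{equation}
This cover is totally ramified over $a$. Hence $C$ has a smooth $K$-point and is geometrically integral. Let $L$ be the pullback of $\OO_E([0])$ to $C$, and let $\widetilde X\to C$ be the $\pp^1$-bundle obtained by adding a section $C_\infty$ at infinity to the total space of $L$. Contracting $C_\infty$ to a point $o$ gives the normal projective cone
\[
X=\Proj\Bigl(\bigoplus_{m\geq0}H^0(C,L^m)\Bigr)[T],
\]
which has a smooth $K$-point.

Equation \eqref{eqn:Cover} forces every reduced component of the special fiber of a model of $X$ to lie over the disc $a+U$. If all components are reduced, the part of $X$ over the complement of this disc must therefore specialize to a curve. We will see in Section \ref{sec:NoModel} that this makes $\OO_E([0])$ torsion outside $a+U$, which contradicts the choice of $a$.
\end{example}

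\section{Preliminaries}\label{sec:preliminaries}

A flat $K^\circ$-scheme of finite type is finitely presented \cite[I, 3.4.7]{RG}, and its underlying space is noetherian. If its generic fiber has pure dimension $n$, then its special fiber is empty or has pure dimension $n$ \cite[Tag 0B2J]{Stacks}.

We will use the Bertini theorem which says that, over an infinite field, a general hyperplane section of a normal projective variety of dimension at least two is again a normal variety \cite{Seidenberg}. A nonempty subset of $K^m$ which is open in the valuation topology is Zariski dense, so such hyperplanes can be found arbitrarily close to any given one.

The first lemma is well known.

\begin{lemma}\label{lemma:Reduced}
Let $\X$ be a flat $K^\circ$-scheme of finite type.
\begin{enumerate}
\item If $\X_s$ is reduced at a generic point $\xi$, then $\OO_{\X,\xi}$ is a valuation ring with value group $\Gamma$.
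\item Suppose that $\X_s$ is reduced. A regular function on $\X_K$ extends to $\X$ if it is integral over $\OO_\X$, or if it is regular at the generic points of $\X_s$. In particular, $\X$ is normal if $\X_K$ is.
\item If $\Gamma$ is not discrete and $\X$ is normal, then $\X_s$ is reduced.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in\X_s$. By \cite[Tag 0ASX]{Stacks}, each nonzero element of $\OO_{\X,x}$ has the form $\lambda h$ with $\lambda\in K^\circ$ and $h\in\OO_{\X,x}\sdrop\m\OO_{\X,x}$. This gives (1). It also shows that a function on $\X_K$ which is not regular at $x$ has the form $h/\lambda$ with $\lambda\in\m$ and $h\notin\m\OO_{\X,x}$. Either hypothesis in (2) would make $h$ nilpotent modulo $\m$, which proves (2). For (3), suppose that $h^r\in\lambda\OO_{\X,x}$ with $\lambda\in\m$. Choose a nonzero $\lambda'\in\m$ with $rv(\lambda')\leq v(\lambda)$. Then $h/\lambda'$ is integral over $\OO_{\X,x}$, so $h\in\m\OO_{\X,x}$.
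\end{proof}

\begin{defi}
Let $\Y$ be a $K^\circ$-variety. A \emph{vertical valuation} of $\Y$ is a valuation of its function field which is centered at a generic point of $\Y_s$. A valuation is \emph{smooth} if its valuation ring is, as a $K^\circ$-algebra, the local ring of a smooth $K^\circ$-scheme at a generic point of the special fiber.
\end{defi}

If $q_1,\ldots,q_n$ lift a transcendence basis of the residue field at a generic point $\xi$ of $\Y_s$, then every valuation centered at $\xi$ extends the Gauss valuation of $K(q_1,\ldots,q_n)$. Hence $\Y$ has finitely many vertical valuations, and they take values in $\Q\Gamma\subset\R$.

\begin{lemma}\label{lemma:FiniteNormalization}
Let $\Y$ be a $K^\circ$-variety all of whose vertical valuations are smooth. Then the normalization of $\Y$ is finite over $\Y$ and has reduced special fiber.
\end{lemma}
\begin{proof}
We may assume that $\Y=\Spec A$ and $\Y_s\neq\emptyset$. Replacing $A$ by a finite birational extension does not change the vertical valuations, so we may assume that $\Y_K$ is normal. The ring of a vertical valuation is a localization of a finitely generated $A$-algebra at a prime where that algebra is quasi-finite over $A$. By Zariski's main theorem it is a localization of a finite birational extension of $A$. Enlarging $A$ again, we may assume that $\Y$ is smooth at the generic points of $\Y_s$. Let $U$ be the union of $\Y_K$ and the smooth locus. It is normal, so it suffices to show that $\OO(U)$ is finite over $A$ with reduced special fiber.

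The ring $A\otimes\overline K$ is reduced, since $\Y_K$ is integral and generically smooth. By the reduced fiber theorem over a valuation ring with algebraically closed fraction field (\cite[Theorem 2.1$'$]{BLR95}, \cite[Theorem 3.5.5]{Temkin}), the integral closure $A'$ of $A\otimes\overline K^\circ$ in $A\otimes\overline K$ is finite over $A\otimes\overline K^\circ$ and has reduced special fiber. By Lemma \ref{lemma:Reduced}(2), $\Spec A'$ contains $U_{\overline K^\circ}$ as an open subscheme. For dimension reasons this open subscheme contains all generic points of the special fiber. Applying Lemma \ref{lemma:Reduced}(2) again, we get
\[
A'=\OO(U_{\overline K^\circ})=\OO(U)\otimes_{K^\circ}\overline K^\circ.
\]
The result follows by faithfully flat descent.
\end{proof}

The next lemma is a relative form of the classical fact that a divisor with ample normal bundle is semiample; compare \cite[III, Theorem 4.2]{Hartshorne}.

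\begin{lemma}\label{lemma:Contraction}
Let $p\colon\V\to\Y$ be a birational morphism of proper $K^\circ$-varieties of relative dimension $n$, and let $g\colon\V\to\pp^{n-1}_{K^\circ}$ be a morphism. Let $D$ be a nonzero effective Cartier divisor on $\V$ such that $\OO(D)|_D$ is $g$-ample. Suppose that the support of $D$ is $p^{-1}(T)$, where $T\subset\Y$ is closed and $p$ is an isomorphism over $\Y\sdrop T$. Let $R\subset\Y\sdrop T$ be the union of the complete curves which lie in fibers of $g$ and are disjoint from $D$.

Then $R$ is closed in $\Y$, and $\Y\sdrop R$ has a completion each of whose vertical valuations is centered at the generic point of a component of $\Y_s$ which meets $T$.
\end{lemma}
\begin{proof}
By noetherian approximation, $g$ and $D$ descend to a finitely generated subring of $K^\circ$, with $\OO(D)|_D$ still $g$-ample. We first work over this subring. For large $m$ the maps
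\[
R^1g_*\OO((m-1)D)\to R^1g_*\OO(mD)
\]
are surjective, so by noetherianity they are eventually bijective. Then $g_*\OO(mD)\to g_*(\OO(mD)|_D)$ is surjective, and hence $\OO(mD)$ is relatively globally generated. The Stein factorization of the resulting morphism has geometrically connected fibers and is an isomorphism over the locus where its fibers are finite.

Base changing to $K^\circ$ and reducing the target, we obtain a proper surjection $c\colon\V\to\V'$ of $K^\circ$-varieties over $\pp^{n-1}$ with the same two properties, such that $mD$ is the pullback of a relatively ample divisor. A curve in a fiber of $g$ has degree zero on $D$ if and only if it is disjoint from $D$. So $R$ is the union of the positive-dimensional fibers of $c$, and in particular is closed. Its image $c(R)$ misses a relatively ample divisor, so it is finite over $\pp^{n-1}$.

Glue $\Y\sdrop R$ and $\V'\sdrop c(D)$ along $\Y\sdrop(R\cup T)$ to get a scheme $\Y^c$. The identity and $c$ glue to a proper surjection $\Y\to\Y^c$, so $\Y^c$ is separated and proper over $K^\circ$. The special fiber of $c(R)$ has dimension less than $n$, so every generic point of $\Y^c_s$ lies in $\Y\sdrop R$. Finally, a component of $\Y_s$ which misses $T$ is an $n$-dimensional complete variety mapping to $\pp^{n-1}_k$, and is therefore contained in $R$.
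\end{proof}

We end this section with the torsion argument mentioned in the introduction.

\begin{lemma}\label{lemma:Moving}
Suppose that $K$ is arithmetic. Let $C$ be a regular integral projective curve over $K$, let $L$ be a line bundle of positive degree on $C$, and let $\Omega\subset C(\overline K)$ be a nonempty set of smooth points which is open in the valuation topology. Then some positive power of $L$ has a nonzero section each of whose zeros is the image of a point of $\Omega$.
\end{lemma}
\begin{proof}
Let $J$ be an abelian variety over $\KK$. By uniformization \cite{BL} there are subgroups $J^+\subset J^0\subset J(\KK)$ as follows: $J(\KK)/J^0$ is the quotient of $(\Q\Gamma)^t$ by a lattice of rank $t$, $J^0/J^+$ is the group of points of a semiabelian variety over $\overline k$, and $J^+$ is the group of points of a formal group in the maximal ideal of $\KK^\circ$. Since $K$ is arithmetic, both quotients are torsion. Moreover $p^rx\to0$ for $x\in J^+$, where $p=\operatorname{char}k$. So every point of $J(\KK)$ has positive multiples arbitrarily close to $0$.

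Let $C'$ be the normalization of a component of $C_{\overline K}$ meeting $\Omega$. Let $g$ be its genus and $d=\deg L|_{C'}$. We claim that a positive multiple of $L|_{C'}$ is equivalent to an effective divisor supported in $\Omega$. This is clear if $g=0$. Otherwise choose $g$ points of $\Omega$ on $C'$, with sum $Q$, at which $(C')^g\to\operatorname{Pic}^g(C')$ is \'etale. Then every class close enough to $Q$ is represented by an effective divisor supported in $\Omega$. By the first paragraph there are $N\geq1$ and such a divisor $Q'$ with $N(gL-dQ)+Q\sim Q'$. That is, $NgL\sim(Nd-1)Q+Q'$, which proves the claim.

The curve $C'$ and the corresponding section are defined over a finite extension of $K$. The resulting curve is finite over $C$, and flat because $C$ is regular. The norm of the section is as required.
\end{proof}

\section{Existence of normal completions}\label{sec:Existence}

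In this section we prove the implication $(2)\Rightarrow(1)$ of Theorem \ref{thm:Main}. Throughout, $K$ is arithmetic, $\Gamma$ is not discrete, and $\X$ is a normal quasi-projective $K^\circ$-variety with $\X_s\neq\emptyset$. Let $n=\dim\X_K$. If $n=0$ then $\X$ is finite over the henselian ring $K^\circ$, so we assume that $n\geq1$.

The fiber $\X_s$ is reduced by Lemma \ref{lemma:Reduced} and $k$ is perfect, so the vertical valuations of $\X$ are smooth. By Lemma \ref{lemma:FiniteNormalization} it is enough to prove the following.

\begin{prop}\label{prop:SmoothCompletion}
There is a completion of $\X$ all of whose vertical valuations are smooth.
\end{prop}

The proof has three steps. We first choose a projective completion and a rational map from it to $\pp^{n-1}$ whose base points on the generic fiber all specialize into $\X$. The base locus of this map includes a curve in the special fiber. We then blow up the part of this curve which lies outside $\X$. New components appear over the finitely many points where the curve leaves $\X$, and we choose the blowup so that their valuations are smooth. Finally, we use Lemma \ref{lemma:Contraction} to contract all other components outside $\X$.

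\subsection{The linear system}

\begin{lemma}\label{lemma:Sections}
There are a projective completion $\Y$ of $\X$ with $\Y_K$ normal, an ample line bundle $L$ on $\Y$, and sections $s_1,\ldots,s_n$ of $L$ with the following properties, where $A$ denotes the closure of $\X_s$ in $\Y_s$.
\begin{enumerate}
\item The scheme $V(s_1,\ldots,s_n)$ is finite over $K^\circ$. Its points on $A$ are smooth points of $\X_s$ at which the divisors of the $s_i$ meet transversally.
\item The scheme $C=V(s_1,\ldots,s_{n-1})_K$ is a regular integral curve.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any projective completion $\Y$. Its normalization is finite over the open set $\X\cup\Y_K$. After replacing $\OO_\Y$ by a large finite subalgebra of its integral closure, we may thus assume that $\Y_K$ is normal. Embed $\Y$ in a projective space.

By \cite[Theorem 1]{Kedlaya}, a geometrically reduced projective scheme of pure dimension $n$ in characteristic $p$ has a finite morphism $(u_0:\cdots:u_n)$ to $\pp^n$, given by sections of a power of a prescribed ample bundle, which is \'etale where $u_0\neq0$ and maps a prescribed closed set of dimension less than $n$ into $\{u_0=0\}$. Apply this to $(\Y_s)_{\mathrm{red}}$ and the complement in $A$ of the smooth locus of $\X_s$. These properties persist if we replace $u_0$ by $u_0^q$ and the other $u_i$ by $u_i^q+u_iu_0^{q-1}$, where $q>1$ is a power of $p$. Taking $q$ large, we may assume that the $u_i$ are restrictions of forms of some degree $d$. Let $L=\OO(d)$. Any forms $s_1,\ldots,s_n$ over $K^\circ$ lifting $u_1,\ldots,u_n$ satisfy (1). Choosing the lifts one at a time by Bertini's theorem gives (2).
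\end{proof}

Since $K^\circ$ is henselian, $V(s_1,\ldots,s_n)$ is a disjoint union $B\sqcup B'$, where $B\subset\X$ is finite \'etale over $K^\circ$ and $B'$ is disjoint from $A$. Every component of $A$ meets $B$. If $\Y_s=A$, then $\Y$ already satisfies Proposition \ref{prop:SmoothCompletion}. If $n=1$, then the proposition follows from Lemma \ref{lemma:Contraction} with $\V=\Y$ and $D=B$, since $R$ is then the union of the components of $\Y_s$ which miss $\X$. So we assume from now on that $n\geq2$ and $\Y_s\neq A$.

Let $\Y_1$ be the blowup of $\Y$ along $B$. Let $E\cong B\times\pp^{n-1}$ be the exceptional divisor and $\X_1$ the preimage of $\X$. We identify $\Y_1\sdrop E$ with $\Y\sdrop B$. We regard the $s_i$ as sections of $L_1=L(-E)$. As such they have base locus $B'$, they restrict to homogeneous coordinates on $E$, and the first $n-1$ of them cut out a copy of $C$ on the generic fiber. Put
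\[
G=V(s_1,\ldots,s_{n-1})\cap(\Y_1)_s,
\]
and let $\Lambda$ be the part of $G$ lying over $A$, with its reduced structure.

In $\Y$, every component of $A\cap V(s_1,\ldots,s_{n-1})$ has positive dimension. It therefore meets $V(s_n)$, and it does so inside $B$. By transversality along $B$, we conclude that $\Lambda$ is a curve, that each of its components meets $E$ without being contained in $E$, and that the functions
\[
y_i=s_i/s_n\qquad(i=1,\ldots,n-1)
\]
are part of a system of \'etale coordinates on $\Y_1$ over $K^\circ$ at each generic point of $\Lambda$. Note also that $s_n$ has no zero on $\Lambda$, and that $\Xi=\Lambda\sdrop\X_1$ is a finite set of closed points.

\begin{lemma}\label{lemma:MoveBasePoints}
There are an integer $N\geq n$ and a section $f_1\in H^0(\Y_1,L_1^N)$ whose zero set $Z$ on $C$ is finite and has closure $\overline Z\subset\X_1$.
\end{lemma}
\begin{proof}
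Since $\Y_s\neq A$, we have
\[
\deg L_1|_C=(L^n\cdot\Y_K)-\deg B=(L^n\cdot\Y_s)-(L^n\cdot A)>0.
\]
The smooth points of $C(\overline K)$ which specialize into $\X_1$ form an open set, which is nonempty because it contains the points over $B$. So Lemma \ref{lemma:Moving} gives a section of a power of $L_1|_C$ whose zeros specialize into $\X_1$. It remains to extend a power of this section to $(\Y_1)_K$, as a scalar multiple then extends to $\Y_1$.

On $(\Y_1)_K$ the bundle $L_1$ has finite base locus, so it is semiample by Zariski's theorem \cite[Theorem 6.2]{Zariski}. Let $\phi\colon(\Y_1)_K\to Y^\flat$ be the morphism with $\phi_*\OO=\OO$ along which a power of $L_1$ descends to an ample bundle. If a curve contracted by $\phi$ met $C$, then $s_1,\ldots,s_{n-1}$ would vanish on it, so it would equal $C$. This is impossible since $\deg L_1|_C>0$. Hence $\phi$ is an isomorphism near $C$ and embeds $C$ in $Y^\flat$. Serre vanishing on $Y^\flat$ now gives the extension.
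\end{proof}

Fix a nonzero $\varepsilon\in\m$ and define
\[
\Phi(u_1,\ldots,u_n)=\sum_{i=1}^{n-1}u_i^iu_n^{N-i},\qquad f=\Phi(s_1,\ldots,s_n)+\varepsilon f_1.
\]
Our rational map will be built from the sections
\[
(\sigma_1,\ldots,\sigma_n)=(s_1^N,\ldots,s_{n-1}^N,f)
\]
of $L_1^N$. Their base ideal $I\subset\OO_{\Y_1}$ has zero set $Z\cup G$. The form $\Phi$ was chosen to have the linear term $y_1$ along $\Lambda$ and to satisfy the following lemma.

\begin{lemma}\label{lemma:FiniteSet}
Let $\kappa$ be an algebraically closed field, $a$ a positive integer, and $\lambda\in\kappa^n$ a nonzero vector. Only finitely many $u\in\pp^{n-1}(\kappa)$ satisfy
\[
(u_1^{Na},\ldots,u_{n-1}^{Na},\Phi(u)^a)\in\kappa\lambda.
\]
\end{lemma}
\begin{proof}
Unless $u=(0:\cdots:0:1)$, we can scale $u$ so that the displayed vector equals $\lambda$. This leaves finitely many choices for $(u_1,\ldots,u_{n-1})\neq0$. For each of them $\Phi$ is a nonconstant polynomial in $u_n$, because $N\geq n$.
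\end{proof}

\subsection{The points where the base curve leaves $\X$}\label{subsec:Ends}

Fix $x\in\Xi$. Let $\beta_1,\ldots,\beta_r$ be the branches of $\Lambda$ at $x$, that is, the points over $x$ of its normalization. Write $\ord_j$ for the order of vanishing on $\beta_j$. By weak approximation, the vectors $(\ord_jh)_j$, for $h\in\OO_{\Y,x}$ not identically zero on any branch, generate $\Z^r$. By prime avoidance, some such $h$ vanishes on $\Y_s\sdrop\X$ near $x$. Multiplying by it, we find $t_1,\ldots,t_r\in\OO_{\Y,x}$ which vanish on $\Y_s\sdrop\X$ near $x$ and for which the positive integers
\[
b_{jl}=\ord_jt_l
\]
form a nonsingular matrix.

Choose an affine neighborhood $U_x$ of $x$ which misses $E$, $\overline Z$, $V(s_n)$, and the other points of $\Xi$. Shrink it so that the $t_l$ are regular on $U_x$, vanish on $(U_x)_s\sdrop\X$, and have no zero on $\Lambda\cap U_x$ other than $x$. On $U_x$ we use $s_n$ to trivialize $L_1$, so that
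\begin{equation}\label{eqn:LocalForm}
\sigma_i=y_i^N\quad(i<n),\qquad\sigma_n=f=y_1+\sum_{i=2}^{n-1}y_i^i+\varepsilon f_1.
\end{equation}

Let $M=(M_1,\ldots,M_r)\in\Q_{>0}^r$. If $a$ is a positive common denominator of the $M_l$, write $t^{aM}=\prod_lt_l^{aM_l}$. An \emph{$M$-valuation} is a real valuation of the function field of $\Y$, extending $v$ and centered at $x$, for which the $n$ functions $\sigma_i^a/t^{aM}$ are units whose residues are algebraically independent over $k$. This does not depend on $a$.

\begin{lemma}\label{lemma:Ends}
There are $M\in\Q_{>0}^r$, with all entries arbitrarily large, such that every $M$-valuation is smooth.
\end{lemma}
\begin{proof}
\emph{Step 1: The choice of $M$.} Let $\eta$ be the generic point of a component of $\Lambda$ through $x$, and let $\OO_\eta=\OO_{\Y,\eta}$. By Lemma \ref{lemma:Reduced}(1), $\OO_\eta/(y_1,\ldots,y_{n-1})$ is a valuation ring with value group $\Gamma$. Its fraction field is $K(C)$, in which $f_1\neq0$. So we can write
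\begin{equation}\label{eqn:f1}
f_1=\lambda u+\sum_{i=1}^{n-1}y_ig_i
\end{equation}
with $0\neq\lambda\in K^\circ$, $u\in\OO_\eta^\times$, and $g_i\in\OO_\eta$. For each branch $\beta_j$ on this component put $e_j=v(\varepsilon\lambda)>0$ and $\alpha_j=\ord_ju$, and define
\[
\delta_j(M)=\frac{Ne_j}{\sum_lb_{jl}M_l-N\alpha_j}.
\]
For each large $\nu$, the map $(\delta_1,\ldots,\delta_r)$ is a homeomorphism from $(\nu,\infty)^r$ onto an open subset of $\R_{>0}^r$. Since $\Gamma$ is dense, there is $M^{(\nu)}\in(\nu,\infty)^r$ with $\delta_j(M^{(\nu)})\in\Gamma$ for all $j$. The ratios $e_j/\delta_j(M^{(\nu)})$ are rational because $\dim_\Q\Q\Gamma=1$, so $M^{(\nu)}\in\Q^r$.

We show that $M^{(\nu)}$ has the required property for all large integers $\nu$. If not, then for infinitely many $\nu$ there is an $M^{(\nu)}$-valuation $w_\nu$ which is not smooth. Fix a nonprincipal ultrafilter on the set of these $\nu$. Limits and the phrase ``for almost all $\nu$'' refer to this ultrafilter. We drop $\nu$ from the notation and write $w$ and $M$.

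\emph{Step 2: The valuations approach a branch.} The $y_i$ all have the same value $\mu=w(y_i)$, which is positive since $y_i(x)=0$, and
\begin{equation}\label{eqn:Values}
N\mu=w(f)=\sum_lM_lw(t_l).
\end{equation}
Since $N\geq2$, it follows from \eqref{eqn:LocalForm} that $w(\varepsilon f_1)=\mu$. Thus $\mu\geq v(\varepsilon)$. On the other hand, $I$ has no zeros on $(U_x)_K$, so it contains a nonzero constant on $U_x$. Hence $N\mu$ is bounded independently of $\nu$, and \eqref{eqn:Values} gives $\lim w(t_l)=0$.

The set $\{h\in\OO_{\Y,x}\mid\lim w(h)>0\}$ is a prime ideal. It contains $\m$ and the $y_i$, but not $t_1$. So it defines a point of $G\cap\X_1$ which specializes to $x$, that is, the generic point $\eta$ of a component of $\Lambda$. It follows that $\lim w$ is zero on $\OO_\eta^\times$ and positive on the maximal ideal of $\OO_\eta$. The ring
\[
\OO^+=\{h\in\OO_\eta\mid w(h)\geq0\text{ for almost all }\nu\}
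\]
is therefore the preimage of a valuation ring of $k(\eta)$. This valuation ring is centered at $x$, so it is the local ring of a branch $\beta_j$. Units of $\OO^+$ have value zero, and nonunits have positive value, for almost all $\nu$.

Let $\tau\in\OO_\eta^\times$ lift a uniformizer $\overline\tau$ of $\beta_j$. For $h\in\OO_\eta^\times$, the element $h/\tau^{\ord_jh}$ is a unit of $\OO^+$. Some monic polynomial over $K^\circ$ sends this element to a nonunit of $\OO^+$, since $k(\beta_j)$ is finite over $k$. Hence, for almost all $\nu$,
\begin{equation}\label{eqn:Units}
h/\tau^{\ord_jh}\text{ is a $w$-unit whose residue is algebraic over $k$.}
\end{equation}

\emph{Step 3: A Gauss valuation.} As $\lim w(g_i)\geq0$, we have $w(\varepsilon y_ig_i)>\mu$ for almost all $\nu$. So \eqref{eqn:LocalForm} and \eqref{eqn:f1} give
\begin{equation}\label{eqn:y1}
w(y_1+\varepsilon\lambda u)>\mu.
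\end{equation}
By \eqref{eqn:Units} we get $\mu=e_j+\alpha_jw(\tau)$ and $w(t_l)=b_{jl}w(\tau)$. Substituting in \eqref{eqn:Values} yields $w(\tau)=\delta_j(M)$. Thus $w(\tau)$ and $\mu$ lie in $\Gamma$.

Let $q=(q_1,\ldots,q_n)=(\tau,f,y_2,\ldots,y_{n-1})$. We can now choose $c_i\in K$, depending on $\nu$, with $w(q_i/c_i)=0$. By \eqref{eqn:Units} and \eqref{eqn:y1}, each $\sigma_i^a/t^{aM}$ is a Laurent monomial in $q_1/c_1,\ldots,q_n/c_n$ times a $w$-unit whose residue is algebraic over $k$. So the residues of the $q_i/c_i$ are algebraically independent, and the restriction of $w$ to $K(q)$ is the Gauss valuation in these variables. In particular it is smooth. Call its valuation ring $\OO_0$.

\emph{Step 4: The ring of $w$ is \'etale over $\OO_0$.} Since $k$ is perfect, $\overline\tau$ is an \'etale coordinate at $\beta_j$. Together with \eqref{eqn:LocalForm}, this shows that $q$ defines a map to $\mathbb{A}^n_{K^\circ}$ which is \'etale at $\eta$. Let $S_0$ be the local ring at the image of $\eta$. Its residue field is $k(\overline\tau)$.

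Choose $\overline\theta$ in the integral closure of $k[\overline\tau]_{(\overline\tau)}$ in $k(\eta)$ whose value at $\beta_j$ is a nonzero generator of $k(\beta_j)/k$ and which vanishes at the other zeros of $\overline\tau$. The local structure theory of \'etale maps (see the proof of \cite[Tag 00UE]{Stacks}) shows that $\overline\theta$ generates $k(\eta)$ over $k(\overline\tau)$, and that its minimal polynomial $P_0\in k[\overline\tau]_{(\overline\tau)}[T]$ satisfies $\ord_jP_0'(\overline\theta)=0$.

By Zariski's main theorem, $\OO_\eta$ is a localization of a finite $S_0$-subalgebra $S$, and $S\otimes_{S_0}k(\overline\tau)=k(\eta)\times S'$. Let $\theta\in S$ lift $(\overline\theta,0)$. By the same structure theory, $\OO_\eta$ is a localization of $S_0[\theta]$, and
\[
S_0[\theta]\otimes_{S_0}k(\overline\tau)=k(\overline\tau)[T]/(T^mP_0)
\]
for some $m\geq0$. By Nakayama's lemma, $\theta$ is a root of a monic $P\in S_0[T]$ with reduction $T^mP_0$. So $\theta$ and the coefficients of $P$ lie in $\OO^+$, and $P'(\theta)$ is a unit of $\OO^+$.

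For almost all $\nu$ we therefore have $P\in\OO_0[T]$, $w(\theta)\geq0$, and $w(P'(\theta))=0$. Thus $\OO_0[T]/(P)$ is \'etale over $\OO_0$ at the center of $w$. Its local ring there is the ring of a smooth valuation of $K(q,\theta)$, which is the function field of $\Y$. This valuation ring is dominated by that of $w$, so the two are equal. Hence $w$ is smooth, a contradiction.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Proposition \ref{prop:SmoothCompletion}]
Let $W=\Y_1\sdrop(\Lambda\cup\overline Z\cup E)$, viewed as an open subset of $\Y$. The open sets $\X$, $W$, and $U_x$ for $x\in\Xi$ cover $\Y$. For each $x$, the zeros of $I$ on $U_x\cap W$ lie in $(U_x)_s\sdrop\X$. So there is an integer $m_x\geq1$ such that $t_1^{m_x}\in I$ on $U_x\cap W$. Choose $M$ as in Lemma \ref{lemma:Ends} with $M_1>nm_x$. Let $a$ be a common denominator for the vectors $M$ chosen at all points of $\Xi$. Write $t_x$ for the function $t^{aM}$ on $U_x$, and let $I_a$ be the base ideal of $\sigma_1^a,\ldots,\sigma_n^a$.

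Define a finitely generated ideal $J\subset\OO_\Y$ by
\[
J|_\X=\OO_\X,\qquad J|_W=I_a,\qquad J|_{U_x}=I_a+(t_x).
\]
These definitions are compatible. On $\X\cap W$ the ideal $I$ has no zeros. On $\X\cap U_x$ its zeros lie on $\Lambda\sdrop\{x\}$, where $t_x$ is a unit. On $W\cap U_x$ we have $t_x\in I^{na}\subset I_a$. The intersection of two different sets $U_x$ is covered by $\X$ and $W$.

Let $\Y'$ be the blowup of $\Y$ along $J$. It is a completion of $\X$ with $\Y'_K=\Y_K$. Over $U_x$ it is embedded in $U_x\times\pp^n$ by $(\sigma_1^a:\cdots:\sigma_n^a:t_x)$. Let $\Y_1'$ be the blowup of $\Y'$ along $B$. On $\Y_1'$ the ideal generated by $J$ is invertible and contains $I_a$, so $I_a\OO=J\cdot I'$ for a finitely generated ideal $I'$. The zero set $T_0$ of $I'$ is $Z\cup(\Lambda\cap\X_1)$ over $\X_1$, is empty over $W$, and contains at most the point $(0:\cdots:0:1)$ over each $x\in\Xi$. So the curves in the special fiber of $T_0$ are the strict transforms of the components of $\Lambda$.

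Let $\V$ be the blowup of $\Y_1'$ along $I'$, with exceptional divisor $D_0$. We have a morphism
\[
g=(\sigma_1^a:\cdots:\sigma_n^a)\colon\V\to\pp^{n-1}_{K^\circ},
\]
and $\V$ is a closed subscheme of $\Y_1'\times\pp^{n-1}$. We write $E$ also for its pullback to $\V$. Let $T\subset\Y'$ be the union of $B$ and the image of $T_0$. Then $\V\to\Y'$ is an isomorphism over $\Y'\sdrop T$, and the preimage of $T$ is $D_0\cup E$.

We claim that $\OO(E)$ is $g$-ample on $D_0\cup E$. This can be checked on geometric fibers over closed points of $\pp^{n-1}_k$. On the special fiber $f=\Phi(s_1,\ldots,s_n)$, so by Lemma \ref{lemma:FiniteSet} such a fiber meets $E$ in a finite set. Hence every curve in its intersection with $D_0\cup E$ maps isomorphically onto a geometric component of the strict transform of $\Lambda$. The divisor $E$ has positive degree on each of these, which proves the claim. It follows that for $c$ large, the divisor $D=D_0+cE$ satisfies the hypotheses of Lemma \ref{lemma:Contraction} for $\V\to\Y'$.

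Next we show that the set $R$ of that lemma misses $\X$. Otherwise some geometric fiber of $g$ contains a complete irreducible curve which misses $D$ and meets $\X$. Its image $\Theta$ in a geometric fiber of $\Y$ is a complete curve which misses $B$. If $\Theta$ lies in the generic fiber, then it also misses $Z$. So the $\sigma_i^a$ generate $L^{Na}|_\Theta$ and have constant ratios. If $\Theta$ lies in the special fiber, then it lies in $A$ and so misses $B'$. The $s_i$ then generate $L|_\Theta$, and they have constant ratios by Lemma \ref{lemma:FiniteSet}. In both cases $\deg L|_\Theta=0$, which contradicts the ampleness of $L$.

Lemma \ref{lemma:Contraction} thus gives a completion of $\X$. Let $w$ be one of its vertical valuations. Then $w$ is centered at the generic point of a component $Q$ of $\Y'_s$ which meets $T$. If $Q$ meets $\X$, then $w$ is a vertical valuation of $\X$ and is smooth. Otherwise $Q$ contains the point $(0:\cdots:0:1)$ over some $x\in\Xi$. Since $t_x$ generates $J$ at this point, we have
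\[
w(t_x)\leq a\min_iw(\sigma_i).
\]
The center of $w$ on $\Y$ lies in $(U_x)_s\sdrop\X$, so $w(t_1)>0$. If this center were not $x$, then it would lie in $W$, and we would get the contradiction
\[
w(t_x)\geq aM_1w(t_1)>am_xw(t_1)\geq a\min_iw(\sigma_i).
\]
So $Q\subset\{x\}\times\pp^n$, and equality holds because $\dim Q=n$. This means that $w$ is an $M$-valuation. By the choice of $M$, it is smooth.
\end{proof}

\section{Models with geometrically integral fibers}\label{sec:Integral}

This section is independent of Section \ref{sec:Existence}, and $\Gamma$ is allowed to be discrete. We construct a finite morphism to projective space along which the Gauss valuation has only one extension.

\begin{proof}[Proof of Theorem \ref{thm:IntegralFiber}]
We may assume that $n=\dim X\geq1$ and that $L$ is very ample. Let $P$ be a smooth $K$-point. Choose sections $s_0,\ldots,s_n$ of $L$ such that $s_0(P)\neq0$ and such that $y_i=s_i/s_0$, for $1\leq i<n$, and $z=s_n/s_0$ form a regular system of parameters at $P$. By Hensel's lemma, after a small perturbation of $s_1,\ldots,s_{n-1}$ the same holds at a nearby smooth $K$-point. So by Bertini's theorem we may assume that $C=V(s_1,\ldots,s_{n-1})$ is a regular integral curve.

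Multiply $s_1,\ldots,s_n$ by a constant of very negative valuation. By the implicit function theorem, Taylor expansion at $P$ then embeds $\OO(X\sdrop V(s_0))$ in the Tate algebra $\widehat K\langle y_1,\ldots,y_{n-1},z\rangle$, and it identifies the closed unit disc with coordinate $z$ with an open set of smooth points of $C(\KK)$. For $i=0,1$, let $\Omega_i$ be the set of $\overline K$-points of this disc with $v(z-i)>0$. These two sets are disjoint and stable under $\operatorname{Aut}(\overline K/K)$.

By Lemma \ref{lemma:Moving} there are $N\geq1$ and nonzero sections $u_0,u_1$ of $L^N|_C$ such that all geometric zeros of $u_i$ lie in $\Omega_i$. After passing to powers, we may extend $u_0$ and $u_1$ to $X$. Each has $d=N(L^n\cdot X)$ zeros on $C$, counted with multiplicity. By Weierstrass preparation we can scale $u_i$ so that the restriction of $u_i/s_0^N$ to the disc has integral coefficients and reduces to $(z-i)^d$. Now multiply $s_1,\ldots,s_{n-1}$ once more by a constant of very negative valuation. This makes the coefficients of all terms involving the $y_j$ small. So the whole expansion of $u_i/s_0^N$ has integral coefficients and reduces to $(z-i)^d\in k[y,z]$.

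The sections $u_0,u_1,s_1^N,\ldots,s_{n-1}^N$ of $L^N$ have no common zero. They define a finite morphism $\phi\colon X\to\pp^n_K$ of degree $N^{n-1}d$. Let $w$ be the valuation of $K(X)$ induced by the Gauss valuation of the Tate algebra. Its residue field is $k(y,z)$. The affine coordinates of $\phi$ have the residues
\[
\frac{(z-1)^d}{z^d},\quad\frac{y_1^N}{z^d},\quad\ldots,\quad\frac{y_{n-1}^N}{z^d}.
\]
These are algebraically independent and generate a subfield of $k(y,z)$ of index $N^{n-1}d=\deg\phi$. So $w$ extends the Gauss valuation of $\pp^n$, and by the fundamental inequality it is the only extension.

The field $K(X)$ is finite and separable over $K(y,z)$ and lies in the completion of $K(y,z)$ for the Gauss valuation. Hence it lies in the henselization. The ring of $w$ is therefore a localization of an \'etale algebra over the Gauss valuation ring, so $w$ is smooth.

Extend $\phi$ to a finite morphism from some model of $X$ to $\pp^n_{K^\circ}$. The only vertical valuation of this model is $w$. By Lemma \ref{lemma:FiniteNormalization}, its normalization is finite over $\pp^n_{K^\circ}$ and has reduced special fiber. That fiber is integral with function field $k(y,z)$, so it is geometrically integral. The pullback of $\OO(1)$ is an ample extension of $L^N$.
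\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Global}]
Fix an ample $L$ on $X$. Over some dense open $S'\subset S$, the pair $(X,L)$ extends to a flat projective scheme with geometrically integral fibers and a relatively ample line bundle. Let $\mathfrak p\in S\sdrop S'$. The completion $F_{\mathfrak p}$ is arithmetic, so Theorem \ref{thm:IntegralFiber} gives a model over $\widehat\OO_{S,\mathfrak p}$ with an ample extension of some $L^N$. The $m$th graded piece of its section ring is a lattice in $H^0(X,L^{Nm})\otimes_FF_{\mathfrak p}$. Intersecting these lattices with $H^0(X,L^{Nm})$ gives a graded $\OO_{S,\mathfrak p}$-algebra whose base change to $\widehat\OO_{S,\mathfrak p}$ is the section ring. This algebra is finitely generated by faithfully flat descent, and its $\Proj$ is a model of $X$ over $\OO_{S,\mathfrak p}$ with the same special fiber.

Spreading out these finitely many models and gluing them to the model over $S'$, we obtain a proper flat model over $S$ on which a power of $L$ extends to a relatively ample bundle. All of its fibers are geometrically integral, and it is normal because $X$ is normal and the closed fibers are reduced.
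\end{proof}

\section{Surfaces with no normal proper model}\label{sec:NoModel}

We return to the notation of Example \ref{example:Cone}. Let $W$ be the connected affinoid subdomain $\{v(x_a)\geq0\}$ of $E_\KK$, which is the complement of $a+U$. Let $W_C$ and $\widetilde X_W$ be its preimages in $C_\KK$ and $\widetilde X_\KK$.

\begin{lemma}\label{lemma:NotTorsion}
No positive power of $\OO_E([0])$ is analytically trivial on $W$.
\end{lemma}
\begin{proof}
The ring $\KK[x_a,y_a]$ is dense in $\OO(W)$. So a nowhere vanishing section of $\OO_E(N[0])$ on $W$ can be approximated by an algebraic section on $E_\KK\sdrop\{a\}$ with no zero on $W$. The divisor of the latter has degree $N$ and is supported in $a+U$, and its sum in the group $E(\KK)$ is $0$. Hence $Na\in U$, contrary to the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NoModel}]
Suppose that the cone $X$ has a proper model $\X$ with generically reduced special fiber. By Lemma \ref{lemma:Reduced}(1), the local ring at a generic point $\xi$ of $\X_s$ is the ring of a valuation $w$ with value group $\Gamma$. If $w(x_a)\geq0$, then $w(y_a)\geq0$, and \eqref{eqn:Cover} gives $\ell w(z)=v(\pi)$. This is impossible, so $w(x_a)<0$. Thus on a neighborhood of $\xi$ the function $1/x_a$ is an element of $\m$ times a regular function. No $\KK$-point of $X\sdrop\{o\}$ lying over $W$ can specialize into such a neighborhood.

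From now on we work over $\KK^\circ$. By the above, there is a closed subset $\Delta$ of the special fiber, of dimension at most one, into which the images of all points of $\widetilde X_W$ specialize. We will use this to produce two disjoint multisections of the total space of $L$ over $W_C$.

Fix a smooth point $c\in W_C$, and let $\Theta\subset X_\KK$ be the image of the fiber of $\widetilde X$ over $c$. The special fiber of the closure $\overline\Theta$ is a curve contained in $\Delta$. Choose two distinct closed points $\xi_1,\xi_2$ on this curve, both different from the specialization of $o$. For $i=1,2$, choose an affine neighborhood $V_i$ of $\xi_i$ in $\X_{\KK^\circ}$ which misses the closure of $o$, and a function $h_i\in\OO(V_i)$ whose only zero on $\Delta\cap V_i$ is $\xi_i$. The map $h_i\colon\overline\Theta\cap V_i\to\mathbb{A}^1_{\KK^\circ}$ is quasi-finite at $\xi_i$. By Zariski's main theorem and going-down, $h_i$ has a zero on $\Theta$ which specializes to $\xi_i$.

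Let $H_i$ be the closure in $\widetilde X_\KK$ of the curve $\{h_i=0\}\subset(V_i)_\KK$. Each point of the rigid space $H_i\cap\widetilde X_W$ specializes either to $\xi_i$ or to a point outside $V_i$. The open cover of $\X_{\KK^\circ}$ by $V_i$ and the complement of $\xi_i$ therefore induces an admissible cover of $H_i\cap\widetilde X_W$ by two disjoint open subspaces. Let $G_i$ be the one which specializes to $\xi_i$. It is a closed analytic subset of $\widetilde X_W$ of pure dimension one, and it has a point over $c$. It misses $C_\infty$, so it is finite over $W_C$. Moreover $G_1\cap G_2=\emptyset$.

The images of $G_1$ and $G_2$ both contain the unique irreducible component of $W_C$ through $c$. So $G_1\times_{W_C}G_2$ has an irreducible component of dimension one. Its normalization $G$ is finite and flat over $W$. The two projections give two sections over $G$ of the pullback of $\OO_E([0])$, and their difference vanishes nowhere because $G_1\cap G_2=\emptyset$. The norm of this difference trivializes a positive power of $\OO_E([0])$ on $W$. This contradicts Lemma \ref{lemma:NotTorsion}.
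\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The implication $(2)\Rightarrow(1)$ was proved in Section \ref{sec:Existence} whenever $\Gamma$ is not discrete. For the converse, suppose that $\Gamma$ is neither discrete nor divisible and that $K$ is not arithmetic. Let $X$ be the surface of Theorem \ref{thm:NoModel}, with a smooth $K$-point $P$.

Embed $X$ in $\pp^r_K$ so that $P$ is the origin of an affine chart and $X$ is defined near $P$ by equations $x_j+(\text{terms of higher degree})=0$ for $j=3,\ldots,r$. After rescaling the coordinates, these equations have coefficients in $K^\circ$ and reduce to $x_j=0$. The closure of $X$ in $\pp^r_{K^\circ}$ is then smooth at the specialization of $P$. Let $\X$ be the union of $X$ and the smooth locus of this closure. It is a normal quasi-projective $K^\circ$-variety with nonempty special fiber. Since $X$ is proper, a normal completion of $\X$ would be a proper model of $X$. Its special fiber would be reduced by Lemma \ref{lemma:Reduced}(3), contradicting Theorem \ref{thm:NoModel}.
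\end{proof}

\end{document}
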